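# The weighted Witten formula by flattening the end

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weighted Witten formula and the positive weighted mass theorem of Baldauf and Ozuch, including the decay of the harmonic spinor and the equality case. We cut off the metric, the weight and the spinor together, so that all three are trivial near infinity. The integrated Lichnerowicz formula then has no boundary term, and the mass appears as minus the total weighted scalar curvature of the cut-off annulus. The harmonic spinor comes from the maximum principle. We do not use the classical positive mass theorem, Witten's boundary computation, or any isomorphism theorem on weighted spaces.

## 1. The theorem

Let $(M^n,g)$, $n\ge3$, be a complete connected spin manifold without boundary which is asymptotically Euclidean of order $\tau$. This means that the complement of a compact set is identified with the exterior of a ball in $\mathbb R^n$, and that on this end
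$$\partial^k(g_{ij}-\delta_{ij})=O(r^{-\tau-k})\quad\text{for all }k\ge0,\qquad r=|x|.$$
Write $S_\rho=\{r=\rho\}$, and let $M_\rho$ be the compact region it bounds. Repeated indices are summed, and $\Delta=-\nabla^*\nabla$ on functions and on spinors.

The end is simply connected, so the orthonormal frame $e_i=(g^{-1/2})_{ij}\partial_j$ lifts to the spin structure. Spinors on the end thereby become $\mathbb C^N$-valued functions with the standard Hermitian product, and each $e_i$ acts by a constant matrix. The only fact we need about the spin connection in this frame is that
$$\nabla=d+\Gamma,\quad\text{where $\Gamma$ is linear in $\partial g$, with coefficients depending smoothly on $(g_{ij})$.}\tag{1}$$

Fix $\alpha\in(0,1)$. A function or spinor $u$ belongs to $C^{k,\alpha}_{-\beta}$ if it is locally $C^{k,\alpha}$ and the maps $x\mapsto s^\beta u(sx)$ are bounded in $C^{k,\alpha}(\{1\le|x|\le2\})$ as $s\to\infty$.

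For a weight $f\in C^{2,\alpha}_{-\tau}$, set
$$R_f=R+2\Delta f-|\nabla f|^2,\qquad \Delta_f=\Delta-\nabla_{\nabla f},\qquad D_f=D-\tfrac12\nabla f\cdot{}=e^{f/2}De^{-f/2},$$
where $R$ is the scalar curvature and $D$ the Dirac operator. The *weighted mass* is $\mathfrak m_f(g)=\lim_{\rho\to\infty}m(\rho)$, where
$$m(\rho)=\int_{S_\rho}U_j(g,f)\,\frac{x_j}{r}\,dA_\delta,\qquad U_j(g,f)=\partial_ig_{ij}-\partial_jg_{ii}+2\partial_jf .$$
For $f=0$ this is the ADM mass $\mathfrak m(g)$. Baldauf and Ozuch [BO] write the definition as
$$\mathfrak m_f(g)=\mathfrak m(g)+2\lim_{\rho\to\infty}\int_{S_\rho}\langle\nabla f,\nu\rangle e^{-f}dA.\tag{2}$$
Their integrals over $S_\rho$ add up to $m(\rho)+O(\rho^{n-2-2\tau})$. So for $\tau>\frac{n-2}2$ the definitions agree whenever the two terms of (2) exist.

**Theorem.** *Suppose that $\frac{n-2}{2}<\tau<n-2$, $f\in C^{2,\alpha}_{-\tau}$ and $R_f\ge0$. Let $\psi_0$ be a smooth spinor which is constant and of unit length near infinity.*

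**(a)** *There is a unique spinor $\psi$ with $D_f\psi=0$ and $\psi-\psi_0\in C^{2,\alpha}_{-\tau}$.*

**(b)** *The weighted mass exists in $[0,\infty]$, and*
$$\mathfrak m_f(g)=\int_M\big(4|\nabla\psi|^2+R_f|\psi|^2\big)e^{-f}\,dV_g .$$
*It is finite if and only if $R_f\in L^1$.*

**(c)** *The following are equivalent:*

1. *$\mathfrak m_f(g)=0$;*
2. *$(M,g)$ is isometric to $\mathbb R^n$ and $f\equiv0$;*
3. *$(M,g)$ is isometric to $\mathbb R^n$ and $\int_M(\Delta_ff)e^{-f}dV_g=0$.*

This contains the weighted Witten formula and the positive weighted mass theorem of [BO], where $R_f\in L^1$ is assumed.

## 2. Previous proofs, and what is new

For $f=0$ the theorem is the positive mass theorem of Schoen–Yau [SY] and Witten [W], in Witten's form. Complete accounts of Witten's argument are in [PT, Ba, LP, L]. They have two substantial steps: inverting the Dirac operator or its square on a weighted function space, and identifying a spinorial boundary integral with the mass.

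Baldauf and Ozuch carry out both steps with a weight [BO, Appendix]. For the first, they quote an isomorphism theorem on weighted Hölder spaces. For the second, they expand the spin connection, split the boundary integral into four terms, move a derivative using an auxiliary $(n-2)$-form, and reduce products of four Clifford generators. The shorter proof in the body of their paper needs extra hypotheses, including $R\ge0$, and quotes Witten's formula.

The shortest known deduction of positivity and rigidity is due to Law, Lopez and Santiago [LLS]. They show that $e^{-2f/(n-1)}g$ has nonnegative scalar curvature and ADM mass $\mathfrak m_f(g)$, and they obtain $f\equiv0$ in the equality case. Their input is the classical positive mass theorem, which they show is equivalent to the weighted one. A complete spinorial proof by this route therefore consists of their reduction followed by both steps above.

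Chu and Zhu [CZ] treat non-spin manifolds of dimension at most 7 under stronger decay, also with the conclusion $f\equiv0$. Brendle and Wang [BW] prove a weighted mass inequality in all dimensions without spinors, under a spectral curvature condition and stronger asymptotics. X. Wang's spinorial proof of that inequality [Wa] again relies on the two classical steps.

The contribution of this note is the proof, which replaces both steps.

* **The spinorial boundary computation is eliminated** (Section 4). We use only the size of the spin connection and the linearization of scalar curvature. The latter is already needed to see that the mass is defined. To my knowledge this derivation of Witten's formula is new even for $f=0$. The device of interpolating with the Euclidean metric on an annulus is borrowed from Herzlich [H], who combined it with the Bianchi identity to express the mass through the Ricci tensor.
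* **Elliptic theory is used only on compact domains** (Section 5). Here we adapt the exhaustion method of Shi and Tam [ST1, §3; see also ST2]. The hypothesis $R_f\ge0$ enters the construction through a single maximum principle. That estimate solves the Dirichlet problems, bounds their solutions, and shows that the limit is harmonic. No Hardy inequality or weighted Fredholm theory is needed.

## 3. Standard tools

We use the following textbook facts.

**Spinors** [F]. The operator $D$ is formally self-adjoint, and $D^2=-\Delta+\frac14R$. A connected manifold with a nonzero parallel spinor is Ricci-flat.

**Elliptic equations on compact domains** [GT, Ch. 3; T, Ch. 5; DN].

* A $C^2$ function with $\Delta_fu\ge0$ on $M_\rho$ attains its maximum on $S_\rho$.
* If the Dirichlet problem for $-\Delta+\frac14R$ on $M_\rho$ has trivial kernel, it has a smooth solution for all smooth boundary data.
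* Let $L=-a^{ij}\partial_i\partial_j+b^i\partial_i+c$, with $a^{ij}$ scalar and uniformly elliptic and $b^i,c$ matrix-valued. For $\Omega'\Subset\Omega$, the interior Schauder estimate
$$\|u\|_{C^{2,\alpha}(\Omega')}\le C\big(\|Lu\|_{C^{0,\alpha}(\Omega)}+\|u\|_{C^0(\Omega)}\big)$$
holds, with $C$ depending on $L$ only through its ellipticity and the $C^{0,\alpha}$ norms of its coefficients. If the coefficients and $Lu$ are smooth, so is $u$.

**Bishop–Gromov** [Pe, Ch. 7]. A complete manifold with $\mathrm{Ric}\ge0$ and asymptotic volume ratio at least 1 is isometric to $\mathbb R^n$.

We also need Perelman's weighted Lichnerowicz formula [P, Remark 1.3]:
$$D_f^2=-\Delta_f+\tfrac14R_f.\tag{3}$$
To prove it, put $X=\nabla f$. The Clifford relation and the symmetry of the Hessian give
$$D(X\cdot\psi)+X\cdot D\psi=-2\nabla_X\psi-(\Delta f)\psi.$$
Hence $D_f^2=D^2+\nabla_X+\frac12\Delta f-\frac14|X|^2$, which is (3).

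Define the density
$$q(g,f,\psi)=\big(4|\nabla\psi|^2+R_f|\psi|^2-4|D_f\psi|^2\big)e^{-f}dV_g .$$
Apply (3) to a $C^2$ spinor $\psi$, pair with $e^{-f}\psi$, and integrate by parts. This shows, for any metric, that
$$\int_Mq(g,f,\psi)=0\qquad\text{if $f$ and $\nabla\psi$ have compact support.}\tag{4}$$

## 4. Flattening the end

The following lemma requires no sign condition on $R_f$ and no equation for $\psi$.

**Lemma.** *If $f$ and $\psi-\psi_0$ belong to $C^{2,\alpha}_{-\tau}$, then*
$$\int_{M_\rho}q(g,f,\psi)=m(\rho)+O(\rho^{n-2-2\tau}).$$

*Proof.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,\frac43]$ and to 0 on $[\frac53,\infty)$. For large $\rho$, leave the data unchanged on $M_\rho$, and on the end put
$$(\hat g,\hat f,\hat\psi)=\chi(r/\rho)\,(g,f,\psi)+\big(1-\chi(r/\rho)\big)\,(\delta,0,\psi_0).$$
The $\mathbb C^N$-valued function $\hat\psi$ is read as a spinor for $\hat g$ in the frame $(\hat g^{-1/2})_{ij}\partial_j$. This frame agrees with that of $g$ near $S_\rho$, so the spin structures and the spinors glue. Hats will denote quantities computed from the new data.

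Outside $M_{2\rho}$ the metric is Euclidean, the weight is zero and the spinor is parallel. So (4) applies, and $\hat q=0$ there. With $A=\{\rho\le r\le2\rho\}$ we obtain
$$\int_{M_\rho}q(g,f,\psi)=-\int_A\hat q.\tag{5}$$

On $A$, the $k$-th derivatives of $\hat g-\delta$, $\hat f$ and $\hat\psi-\psi_0$ are $O(\rho^{-\tau-k})$ for $k=0,1,2$, with constants independent of $\rho$. Using (1) for $\hat g$, we get
$$|\hat\nabla\hat\psi|^2+|\hat D_{\hat f}\hat\psi|^2=O(\rho^{-2\tau-2}),\qquad |\hat\psi|^2e^{-\hat f}\,dV_{\hat g}=\big(1+O(\rho^{-\tau})\big)dx .$$
The coordinate formula for scalar curvature gives
$$\hat R=\partial_j(\partial_i\hat g_{ij}-\partial_j\hat g_{ii})+O\big(|\hat g-\delta|\,|\partial^2\hat g|+|\partial\hat g|^2\big).$$
Similarly, $2\hat\Delta\hat f-|\hat\nabla\hat f|^2=2\partial_j\partial_j\hat f+O(\rho^{-2\tau-2})$. Thus
$$\hat R_{\hat f}=\partial_jU_j(\hat g,\hat f)+O(\rho^{-2\tau-2}),$$
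and in particular $\hat R_{\hat f}=O(\rho^{-\tau-2})$. Combining these estimates,
$$\hat q=\big(\partial_jU_j(\hat g,\hat f)+O(\rho^{-2\tau-2})\big)\,dx\qquad\text{on }A .$$

The field $U(\hat g,\hat f)$ vanishes on $S_{2\rho}$ and equals $U(g,f)$ on $S_\rho$. Since $A$ has volume $O(\rho^n)$, the Euclidean divergence theorem gives
$$\int_A\hat q=-m(\rho)+O(\rho^{n-2-2\tau}).$$
Now use (5). ∎

## 5. Proof of the theorem

### Part (a)

We construct a solution of $D\varphi=0$ and then put $\psi=e^{f/2}\varphi$.

**Step 1: the maximum principle.** Suppose that $\varphi$ is smooth and $D^2\varphi=0$ on $M_\rho$. Then $\eta=e^{f/2}\varphi$ satisfies $D_f^2\eta=0$, so by (3)
$$\tfrac12\Delta_f|\eta|^2=|\nabla\eta|^2+\tfrac14R_f|\eta|^2\ge0 .$$
Therefore
$$\max_{M_\rho}|\varphi|\le K\max_{S_\rho}|\varphi|,\qquad K=e^{\sup|f|}.\tag{6}$$
In particular, the Dirichlet problem for $D^2$ has trivial kernel. For each large $\rho$ there is thus a smooth $\varphi_\rho$ with
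$$D^2\varphi_\rho=0\ \text{ on }M_\rho,\qquad\varphi_\rho=\psi_0\ \text{ on }S_\rho,$$
and (6) gives $|\varphi_\rho|\le K$.

**Step 2: a barrier.** By (1), on the end
$$D^2=-g^{ij}\partial_i\partial_j+b^i\partial_i+c,\qquad b^i\in C^{0,\alpha}_{-\tau-1},\quad c\in C^{0,\alpha}_{-\tau-2}.\tag{7}$$
Since $0<\tau<n-2$, we can fix $\kappa>0$ and $r_0$ such that, for $r\ge r_0$, the spinor $\psi_0$ is constant and
$$\Delta r^{-\tau}=-\tau(n-2-\tau)r^{-\tau-2}+O(r^{-2\tau-2})\le-\kappa r^{-\tau-2}.$$

Put $\xi_\rho=\varphi_\rho-\psi_0$. On $\{r_0\le r\le\rho\}$ we have $|\xi_\rho|\le K+1$ and $\Delta\xi_\rho=\frac14R\,\xi_\rho+c\,\psi_0$. Hence $|\Delta\xi_\rho|\le Cr^{-\tau-2}$, with $C$ independent of $\rho$. Wherever $\xi_\rho\ne0$ we also have Kato's inequality
$$|\xi_\rho|\,\Delta|\xi_\rho|=\mathrm{Re}\langle\Delta\xi_\rho,\xi_\rho\rangle+|\nabla\xi_\rho|^2-\big|\nabla|\xi_\rho|\big|^2\ge-|\xi_\rho|\,|\Delta\xi_\rho| .$$

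Choose $B>\max\{C/\kappa,\ (K+1)r_0^\tau\}$, and let $u=|\xi_\rho|-Br^{-\tau}$. Then $u\le0$ on $S_{r_0}\cup S_\rho$. Wherever $u>0$, it is smooth and satisfies $\Delta u\ge(B\kappa-C)r^{-\tau-2}>0$. So $u$ has no positive maximum, and
$$|\varphi_\rho-\psi_0|\le Br^{-\tau}\qquad\text{for }r_0\le r\le\rho.\tag{8}$$

**Step 3: the limit.** By the bound $|\varphi_\rho|\le K$, the interior estimate and Arzelà–Ascoli, a sequence $\varphi_{\rho_k}$ with $\rho_k\to\infty$ converges in $C^2_{\rm loc}$. The limit $\varphi$ solves $D^2\varphi=0$ and is therefore smooth.

Let $\xi=\varphi-\psi_0$, and for large $s$ put $v(x)=s^\tau\xi(sx)$. On $\{\frac12<|x|<4\}$, the function $v$ is bounded independently of $s$ by (8), and it solves
$$-g^{ij}(sx)\,\partial_i\partial_jv+s\,b^i(sx)\,\partial_iv+s^2c(sx)\,v=-s^{\tau+2}c(sx)\,\psi_0 .$$
This equation is uniformly elliptic. By (7), its coefficients and right side are bounded in $C^{0,\alpha}$ independently of $s$. The interior estimate gives $\xi\in C^{2,\alpha}_{-\tau}$.

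It follows that $D\varphi=O(r^{-\tau-1})$. Since $D^2(D\varphi)=0$, we may apply (6) to $D\varphi$ and let $\rho\to\infty$. This gives $D\varphi=0$. Hence $\psi=e^{f/2}\varphi$ satisfies $D_f\psi=0$, and
$$\psi-\psi_0=e^{f/2}\xi+(e^{f/2}-1)\psi_0\in C^{2,\alpha}_{-\tau}.$$

If $\psi'$ is another solution, then $e^{-f/2}(\psi-\psi')$ lies in the kernel of $D$ and tends to zero at infinity. It vanishes by (6).

### Part (b)

Since $D_f\psi=0$, the Lemma reads
$$m(\rho)=\int_{M_\rho}\big(4|\nabla\psi|^2+R_f|\psi|^2\big)e^{-f}dV_g+O(\rho^{n-2-2\tau}).$$
The integrand is nonnegative and $2\tau>n-2$. Letting $\rho\to\infty$ proves both the existence of the limit and the formula.

The function $|\nabla\psi|^2=O(r^{-2\tau-2})$ is integrable, and $|\psi|^2e^{-f}\to1$. So the limit is finite exactly when $R_f\in L^1$.

### Part (c)

**1 ⇒ 2.** By (b), $\psi$ is parallel, so $|\psi|\equiv1$. Then $0=D_f\psi=-\frac12\nabla f\cdot\psi$ forces $\nabla f=0$. Since $f$ decays, $f\equiv0$.

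The parallel spinor also makes $g$ Ricci-flat. Fix $p\in M$. Since $g\to\delta$, we have $d(p,x)\le(1+o(1))|x|$ and $dV_g=(1+o(1))\,dx$ at infinity. The asymptotic volume ratio is therefore at least 1, and Bishop–Gromov gives $(M,g)\cong\mathbb R^n$.

**2 ⇒ 3.** This is immediate.

**3 ⇒ 1.** Apply (a) and (b) to $g$ with the zero weight. The resulting spinor is bounded, and its components in a parallel frame of $\mathbb R^n$ are harmonic functions. By Liouville's theorem it is parallel, so $\mathfrak m(g)=0$ in the given asymptotic chart. Now (2) and the divergence theorem give
$$\mathfrak m_f(g)=2\int_M(\Delta_ff)e^{-f}dV_g=0 .$$
This completes the proof. ∎
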